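\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\sM{{\mathsf M}}
\def\sX{{\mathsf X}}
\def\hX{\hat{X}}
\def\hx{\hat{x}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Optimal Stationary Zero Delay Codes for Markov Sources:
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fixed rate zero delay coding of a finite state Markov source is studied under
the long run average distortion criterion. Wood, Linder, and Y\"uksel proved
that, for an irreducible and aperiodic source, one deterministic stationary
Walrand-Varaiya type policy is optimal for all initial distributions, and that
its distortion over $T$ steps exceeds the optimum by $O(1/T)$. We give a short,
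self-contained proof of this theorem. It rests on a code that idles until the
source visits its most favorable state and then switches to the best code for
that state. No coupling, randomization, discounting, or existence theorem for
Markov decision processes is used. When the channel has at least two symbols,
the method extends the theorem to every finite Markov source, including
periodic and reducible ones.
\end{abstract}

\emph{Keywords:} Zero delay source coding, quantization, Markov sources,
stationary policies, hitting times.

\section{Introduction}

The subject of this paper is the existence of optimal time invariant zero delay
codes for Markov sources. Our purpose is to give an elementary proof of the
main theorem of Wood, Linder, and Y\"uksel \cite{WLY}.

\subsection{Zero Delay Codes and Stationary Policies}

We follow the model and notation of \cite{WLY}. The source $\{X_t\}_{t\ge0}$ is
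a Markov chain on a finite set $\sX$, with transition probabilities $P(y|x)$
and initial distribution $\pi_0\in\P(\sX)$, known at both ends of the channel.
The channel is noiseless and has alphabet $\sM=\{1,\dots,M\}$. The reproduction
alphabet $\hat{\sX}$ is finite, and $d:\sX\times\hat{\sX}\to[0,\infty)$ is a
distortion measure with maximum value $\|d\|_\infty$.

A \emph{code} $\phi$ consists of an encoder $\{\eta_t\}$ and a decoder
$\{\gamma_t\}$, which operate as
\[
q_t=\eta_t(X_{[0,t]})\in\sM,\qquad \hX_t=\gamma_t(q_{[0,t]})\in\hat{\sX},
\]
where $X_{[0,t]}=(X_0,\dots,X_t)$. The encoder also knows $q_{[0,t-1]}$, since
this is a function of $X_{[0,t-1]}$. The total distortion of $\phi$ over $T$
steps, when $X_0\sim\pi$, is
\[
D_T(\phi,\pi)\coloneqq E_\pi\Bigg[\sum_{t=0}^{T-1}d(X_t,\hX_t)\Bigg].
\]
An \emph{admissible policy} $\Pi$ is an encoder, used together with a decoder
that minimizes each $E_{\pi_0}[d(X_t,\hX_t)]$. The set of admissible policies
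is $\Pi_A$. The average distortion of $\Pi$ and the optimal average distortion
are
\[
J_{\pi_0}(\Pi)\coloneqq\limsup_{T\to\infty}\frac1T D_T(\Pi,\pi_0),\qquad
J_{\pi_0}\coloneqq\inf_{\Pi\in\Pi_A}J_{\pi_0}(\Pi).
\]

Let $\Q$ be the finite set of \emph{quantizers} $Q:\sX\to\sM$, and let the
\emph{belief} $\pi_t$ be the conditional distribution of $X_t$ given
$q_{[0,t-1]}$.

\begin{defn}
A deterministic stationary Walrand-Varaiya type policy is given by a map
$f:\P(\sX)\to\Q$. At time $t$ it selects $Q_t=f(\pi_t)$ and transmits
$q_t=Q_t(X_t)$. The set of these policies is $\Pi_{WS}$.
\end{defn}

The contributions of the paper are as follows.
\begin{itemize}
\item We prove \cite[Theorem~3]{WLY} in full: a single policy in $\Pi_{WS}$ is
optimal in $\Pi_A$ for all $\pi_0$, with convergence rate $O(1/T)$. From
probability we use only the strong Markov property, the finiteness of mean
hitting times, and, in the degenerate case $M=1$, the convergence theorem for
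finite chains.
\item For $M\ge2$ the proof does not need aperiodicity, and the constant in the
rate is $\|d\|_\infty$ times the largest mean hitting time of the source. A
short additional argument removes irreducibility too.
\end{itemize}

After a review of earlier work, Section~\ref{sec:finite} records one inequality
for the finite horizon problem. Section~\ref{sec:main} states and proves the
theorem. Section~\ref{sec:general}, on which the main proof does not depend,
treats reducible sources, and Section~\ref{sec:conclusion} concludes.

\subsection{Literature Review}

For finite horizons, Witsenhausen \cite{Wit} showed that the encoder needs no
past source symbols, and Walrand and Varaiya \cite{WV} showed that it needs only
$\pi_t$ and $X_t$. Proposition~\ref{prop:step} below is a one step form of
their results, and we prove it by Witsenhausen's idea of holding the decoder
fixed. For infinite horizons, Linder and Y\"uksel \cite{LY} obtained optimal
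policies that are either nonstationary or randomized.

The closest work is \cite{WLY}, where the theorem was established. Its proof
first solves the discounted problem. Building on Borkar \cite{Bor}, it then
obtains a Wasserstein continuity estimate for the discounted value from a
randomized encoder that simulates a coupled copy of the source. The passage to
average distortion uses an Abelian lemma, invariant measures of the belief
process, and a general existence theorem for the average cost optimality
equation. The vanishing discount method was later applied to linear vector
sources in \cite{GLY}. The papers \cite{CLY,CAY} on code design quote the
theorem from \cite{WLY}, and we know of no other proof of it.

The general plan of bounding the oscillation of a value function is classical
in average cost control. For partially observed systems see Ross \cite{Ross},
Platzman \cite{Pla}, and Hsu, Chuang, and Arapostathis \cite{HCA}. Recently Hsu
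\cite{Hsu} bounded this oscillation by steering the worst belief toward the
trajectory of the best one, and gave an example in which a reset action does
the steering. It is also well known that a quantizer cell containing a single
state reveals that state; compare the recurrence analysis in \cite{CLY}. Our
last step takes a lower limit of relative values, a device found in Sennott
\cite{Sen} for discounted values and in Gaubert and Gunawardena \cite{GG} for
iterates of monotone homogeneous maps. We claim none of these ideas. What we
add is the waiting code of Lemma~\ref{lem:wait}, and the observation that it
reduces the whole theorem to a few comparisons between finite horizon codes.

\section{The Finite Horizon Problem}\label{sec:finite}

\subsection{Values and Continuations}

Let $\delta_x$ be the point mass at $x$, and define
\[
V_T(\pi)\coloneqq\min_\phi D_T(\phi,\pi),\qquad
m_T\coloneqq\min_{x\in\sX}V_T(\delta_x).
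\]
The first minimum is over all codes. It is attained because only finitely many
codes differ in their first $T$ steps. Since $D_T(\phi,\pi)$ is linear in
$\pi$,
\begin{equation}\label{eq:low}
V_T(\pi)\ge m_T\qquad\text{for all }\pi.
\end{equation}

For a string $u\in\sX^s$, let $\phi^u$ be the \emph{continuation} of $\phi$
after $u$. Its encoder is that of $\phi$ with the first $s$ source symbols fixed
at $u$. Its decoder is that of $\phi$ with the first $s$ channel symbols fixed
at those produced by $u$. By the Markov property,
\begin{equation}\label{eq:cont}
E\Bigg[\sum_{t=s}^{s+T-1}d(X_t,\hX_t)\,\Bigg|\,X_{[0,s-1]}=u,\ X_s=y\Bigg]
=D_T(\phi^u,\delta_y)\ge m_T.
\end{equation}

\subsection{A One Step Inequality}

For $\pi\in\P(\sX)$ and $Q\in\Q$, put $p_i=\pi(Q^{-1}(i))$. When $p_i>0$, the
distribution of $X_1$ given $Q(X_0)=i$ is
\[
F_i(y)=\frac1{p_i}\sum_{x\in Q^{-1}(i)}\pi(x)P(y|x).
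\]
Both $p_i$ and $F_i$ depend on $(\pi,Q)$. For $v:\P(\sX)\to\mathbb R$, define
\[
c(\pi,Q)\coloneqq\sum_{i\in\sM}\min_{\hx}\sum_{x\in Q^{-1}(i)}\pi(x)d(x,\hx),
\qquad
(A_Qv)(\pi)\coloneqq\sum_{i:\,p_i>0}p_i\,v(F_i).
\]
Under a policy in $\Pi_{WS}$, the quantizer $Q_t$ is determined by
$q_{[0,t-1]}$. Bayes' rule and the optimality of the decoder therefore give
\begin{equation}\label{eq:filter}
E\big[d(X_t,\hX_t)\,\big|\,q_{[0,t-1]}\big]=c(\pi_t,Q_t),\qquad
E\big[v(\pi_{t+1})\,\big|\,q_{[0,t-1]}\big]=(A_{Q_t}v)(\pi_t).
\end{equation}
No measurability of $f$ or $v$ is required, since for given $\pi_0$ each
$\pi_t$ takes finitely many values.

\begin{proposition}\label{prop:step}
For every $\pi$ and $T\ge1$ there is a $Q\in\Q$ such that
\[
V_{T+1}(\pi)\ge c(\pi,Q)+(A_QV_T)(\pi).
\]
\end{proposition}

\begin{proof}
Let $\phi$ attain $V_{T+1}(\pi)$, and let $Q=\eta_0$. The expected distortion
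at time $0$ is at least $c(\pi,Q)$.

For each $i$ with $p_i>0$, the continuations $\phi^x$, $x\in Q^{-1}(i)$, share
one decoder. Let $\phi_i$ be the code with this decoder and the following
encoder: if the first source symbol is $y$, it acts throughout as the encoder of
$\phi^x$, where $x\in Q^{-1}(i)$ is chosen to minimize $D_T(\phi^x,\delta_y)$.
Then $D_T(\phi^x,\delta_y)\ge D_T(\phi_i,\delta_y)$ for all $x\in Q^{-1}(i)$
and all $y$. By \eqref{eq:cont}, the expected distortion of $\phi$ at times
$1,\dots,T$ is
\[
\sum_{x,y}\pi(x)P(y|x)D_T(\phi^x,\delta_y)
\ge\sum_{i:\,p_i>0}p_i\,D_T(\phi_i,F_i)\ge(A_QV_T)(\pi).\qedhere
\]
\end{proof}

\section{Main Result: The Average Distortion Problem}\label{sec:main}

\subsection{Optimality of Stationary Policies}

Let $\tau_b\coloneqq\min\{t\ge0:X_t=b\}$, and write $E_x$ for $E_{\delta_x}$.
For an irreducible finite chain, $E_x[\tau_b]<\infty$ for all $x$ and $b$. The
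following statement contains \cite[Theorem~3]{WLY}.

\begin{thm}\label{thm:main}
Let the source be irreducible and aperiodic. There are a policy
$\Pi^*\in\Pi_{WS}$ and finite constants $g$ and $K$ such that, for every
$\pi_0$,
\[
\inf_{\Pi\in\Pi_A}J_{\pi_0}(\Pi)=\min_{\Pi\in\Pi_{WS}}J_{\pi_0}(\Pi)
=J_{\pi_0}(\Pi^*)=g,
\]
and
\begin{equation}\label{eq:rate}
\Big|\frac1T D_T(\Pi^*,\pi_0)-g\Big|\le\frac KT\qquad\text{for all }T\ge1.
\end{equation}
If $M\ge2$, aperiodicity is not needed, and one may take
\begin{equation}\label{eq:K}
K=\|d\|_\infty\max_{x,b\in\sX}E_x[\tau_b].
\end{equation}
\end{thm}

The proof has three steps. Lemma~\ref{lem:wait} shows that the initial
distribution changes $V_T$ by at most $K$. Lemma~\ref{lem:rate} deduces that
$V_T$ stays within $K$ of a linear function $Tg$. A lower limit in
Proposition~\ref{prop:step} then yields $\Pi^*$.

The same lemmas give finite memory codes. For $M\ge2$, the next result is the
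counterpart of \cite[Theorem~4]{WLY}, without the assumption that the source is
stationary.

\begin{cor}\label{cor:periodic}
Let the source be irreducible and let $M\ge2$. For each $T\ge1$ there is a code
that restarts every $T$ steps and has average distortion at most $g+K/T$ for
every $\pi_0$.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $M=1$. There is then only one policy, and it belongs to
$\Pi_{WS}$. Its expected distortion at time $t$ is $\ell(\pi_0P^t)$, where
$\ell(\mu)=\min_{\hx}\sum_x\mu(x)d(x,\hx)$ is Lipschitz in $\mu$. For an
irreducible and aperiodic finite chain with invariant distribution $\pi^*$,
there are $C<\infty$ and $\alpha<1$ such that
$\|\pi_0P^t-\pi^*\|_1\le C\alpha^t$ for all $\pi_0$ and $t$
\cite[Theorem~4.9]{LP}. Summing over $t$ proves the theorem with
$g=\ell(\pi^*)$.

From now on $M\ge2$, the source is irreducible, and $K$ is given by
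\eqref{eq:K}.

\begin{lem}[Waiting code]\label{lem:wait}
For every $T\ge1$ there is a code $\psi_T$ such that
$D_T(\psi_T,\pi)\le m_T+K$ for all $\pi$.
\end{lem}

\begin{proof}
Choose a state $b$ and a code $\phi$ with $D_T(\phi,\delta_b)=m_T$. When started
at $b$, this code always sends the same first symbol, $\eta_0(b)$. Call some
other channel symbol \emph{idle}.

The encoder of $\psi_T$ sends the idle symbol before time $\tau_b$, and from
then on applies the encoder of $\phi$ to $X_{\tau_b},X_{\tau_b+1},\dots$. The
first non-idle symbol arrives exactly at time $\tau_b$. The decoder of $\psi_T$
outputs a fixed letter until it sees this symbol, and then applies the decoder
of $\phi$ to $q_{\tau_b},q_{\tau_b+1},\dots$. Since $d\ge0$,
\[
\sum_{t=0}^{T-1}d(X_t,\hX_t)\le\|d\|_\infty\,\tau_b
+\sum_{t=\tau_b}^{\tau_b+T-1}d(X_t,\hX_t).
\]
The first term on the right has mean at most $K$. The second has mean $m_T$ by
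the strong Markov property.
\end{proof}

\begin{lem}\label{lem:rate}
Let $g\coloneqq\sup_{S\ge1}m_S/S$. For all $T\ge1$ and all $\pi$, both
$V_T(\pi)$ and $Tg$ lie in the interval $[m_T,\,m_T+K]$.
\end{lem}

\begin{proof}
For $V_T(\pi)$ this follows from \eqref{eq:low} and Lemma~\ref{lem:wait}, and
$Tg\ge m_T$ holds by definition. Now consider a horizon of $ST$ steps. By
\eqref{eq:cont}, every code has expected distortion at least $m_S$ on each of
$T$ consecutive blocks of length $S$. The code that restarts $\psi_T$ every $T$
steps has expected distortion at most $m_T+K$ on each of $S$ consecutive blocks
of length $T$. Hence $Tm_S\le S(m_T+K)$ for all $S$, that is, $Tg\le m_T+K$.
\end{proof}

We now construct the policy. Put
\[
h_T(\pi)\coloneqq V_T(\pi)-Tg,\qquad
h(\pi)\coloneqq\liminf_{T\to\infty}h_T(\pi).
\]
By Lemma~\ref{lem:rate}, $|h_T|\le K$ and $h_T(\pi)\le h_T(\pi')+K$ for all
$\pi,\pi'$. The function $h$ inherits both bounds.

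Fix $\pi$. By Proposition~\ref{prop:step}, for each $T$ some quantizer $Q$
satisfies
\[
g+h_{T+1}(\pi)\ge c(\pi,Q)+(A_Qh_T)(\pi).
\]
As $\Q$ is finite, there is a subsequence of horizons along which
$h_{T+1}(\pi)\to h(\pi)$ and $Q$ is constant. Call this quantizer $f(\pi)$. The
last term is then a fixed convex combination of values of $h_T$ at finitely many
fixed points. Taking lower limits along the subsequence gives
\begin{equation}\label{eq:acoi}
g+h(\pi)\ge c(\pi,f(\pi))+(A_{f(\pi)}h)(\pi).
\end{equation}

Let $\Pi^*\in\Pi_{WS}$ be the policy given by $f$. It does not depend on
$\pi_0$. By \eqref{eq:filter} and \eqref{eq:acoi}, under $\Pi^*$ we have
\[
E\big[d(X_t,\hX_t)\big]\le g+E[h(\pi_t)]-E[h(\pi_{t+1})].
\]
Summing over $t<T$ yields
\[
D_T(\Pi^*,\pi_0)\le Tg+h(\pi_0)-E[h(\pi_T)]\le Tg+K.
\]
On the other hand, Lemma~\ref{lem:rate} shows that every $\Pi\in\Pi_A$ satisfies
\[
D_T(\Pi,\pi_0)\ge V_T(\pi_0)\ge Tg-K.
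\]
These two bounds give \eqref{eq:rate}, and they show that
$J_{\pi_0}(\Pi)\ge g=J_{\pi_0}(\Pi^*)$ for all $\Pi\in\Pi_A$.
\hfill$\square$

\medskip
\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Restart $\psi_T$ every $T$ steps. Each block has expected distortion at most
$m_T+K\le Tg+K$.
\end{proof}

\noindent\emph{Remark.} The map $f$ can be taken Borel. Indeed, each $V_T$ is
continuous, so $h$ is Borel, and we may let $f(\pi)$ be the first quantizer in a
fixed list for which \eqref{eq:acoi} holds.

\section{Zero Delay Coding of Reducible Sources}\label{sec:general}

For a reducible source the optimal distortion may depend on $\pi_0$, but the
method still applies. Let $R_1,\dots,R_r$ be the closed communicating classes,
and let $g_j$ and $K_j$ be the constants of Theorem~\ref{thm:main} for the chain
restricted to $R_j$. Let $\sigma$ be the first time the source is in one of
these classes, and let $\kappa$ be the index of that class. Define
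\[
g(\pi)\coloneqq E_\pi[g_\kappa],\qquad
L\coloneqq\max_jK_j+\|d\|_\infty\Big(r+\max_xE_x[\sigma]\Big)<\infty.
\]

\begin{thm}\label{thm:general}
Let $M\ge2$ and let $P$ be any transition matrix on $\sX$. There is a
$\Pi^*\in\Pi_{WS}$ such that, for all $\pi_0$ and $T\ge1$,
\[
J_{\pi_0}(\Pi^*)=J_{\pi_0}=g(\pi_0),\qquad
\Big|\frac1T D_T(\Pi^*,\pi_0)-g(\pi_0)\Big|\le\frac{2L}T.
\]
\end{thm}

\begin{proof}
We first show that $|V_T(\pi)-Tg(\pi)|\le L$. For any code,
\[
\sum_{t=0}^{T-1}d(X_t,\hX_t)\ge
\sum_{t=\sigma}^{\sigma+T-1}d(X_t,\hX_t)-\|d\|_\infty\,\sigma.
\]
By the equality in \eqref{eq:cont} and Lemma~\ref{lem:rate} applied to
$R_\kappa$, the sum on the right has conditional mean at least
$Tg_\kappa-K_\kappa$ given $X_{[0,\sigma]}$. This proves the lower bound.

For the upper bound, let the encoder send $1$ before time $\sigma$, send $2$ at
time $\sigma$, and describe $\kappa$ with the next $r-1$ symbols. This is
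possible because $M^{r-1}\ge r$. From time $\sigma+r$ on, both ends use the
waiting code $\psi_T$ for $R_\kappa$. By Lemmas~\ref{lem:wait} and
\ref{lem:rate}, the expected distortion in the first $T$ steps is at most
$E_\pi[\|d\|_\infty(\sigma+r)+Tg_\kappa+K_\kappa]\le Tg(\pi)+L$.

The function $g$ is linear. It also satisfies $g(\pi P)=g(\pi)$, since dropping
$X_0$ does not change $\kappa$. As $\sum_ip_iF_i=\pi P$, it follows that
$A_Qg=g$ for every $Q$. The derivation of \eqref{eq:acoi} therefore applies to
$h_T(\pi)=V_T(\pi)-Tg(\pi)$. It gives a map $f$ and a function $h$ with
$|h|\le L$ that satisfy \eqref{eq:acoi} with $g(\pi)$ in place of $g$. Under the
policy $\Pi^*$ given by $f$, we have $E[g(\pi_t)]=g(\pi_0)$ by
\eqref{eq:filter}. Summing as before gives
$D_T(\Pi^*,\pi_0)\le Tg(\pi_0)+2L$, while every admissible policy has
$D_T(\Pi,\pi_0)\ge Tg(\pi_0)-L$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

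The optimality of deterministic stationary zero delay codes, with rate $O(1/T)$,
was derived from finite horizon comparisons alone. The encoder can wait for any
state of an irreducible source and announce its arrival, so the initial
distribution is worth at most a bounded amount of distortion. Because there are
finitely many quantizers, this bound suffices, and no continuity estimate is
needed.

The announcement relies on the channel being noiseless. The argument therefore
does not replace the coupling of \cite{WLY} in that paper's separate extension
to noisy channels with feedback. We also do not claim that the constant
\eqref{eq:K} is always smaller than the one obtained by coupling. A natural
question is whether Theorem~\ref{thm:general} remains true over every channel of
positive capacity with feedback.

\end{document}
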